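\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\X}{\mathbb X}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ol}{\overline}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\title[Vanishing viscosity in plasticity with softening]
{Generic failure of the vanishing viscosity selection in plasticity with softening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

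\begin{abstract}
We study what the vanishing viscosity method selects in small strain plasticity with softening. In plane strain we prove that, for every smooth loading and for generic continuous initial values of the internal variable, the viscous solutions fail to converge as soon as the material yields. Their limit points include a continuum of shear bands governed by a rate-dependent law, and an evolution that jumps at the first yield time. In simple shear we find all limit stress curves, and we deduce that the selection criterion is not rate-independent. For generic square integrable data the stress does converge, but the limit is perfectly plastic.
\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} plasticity with softening, vanishing viscosity, rate-independent processes, shear bands, laminates, Baire category.}

\tableofcontents

\section{Introduction}

An elastoplastic material {\em softens\/} when plastic flow lowers its yield stress. The energy is then nonconvex, the data do not determine the quasistatic evolution, and one has to choose among the solutions. This paper concerns the choice proposed by Dal Maso, DeSimone, Mora, and Morini in \cite{DDMM}, which is to keep the limits of viscous evolutions.

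In their model the strain $Eu$ of a body $\Om$ has an elastic part $e$ and a trace-free plastic part $p$. A scalar internal variable $z$ has a concave potential $V$, and a compact convex set $K$ constrains the pair formed by the stress deviator $\sigma_D$ and by $-V'(z)$. Given a boundary displacement $w$ and a viscosity $\e>0$, one solves
\begin{itemize}
\smallskip
\item[(v1)] equilibrium: $Eu=e+p$, $\ \sigma=\C e$, $\ \dv\sigma=0$, with boundary datum $w$;
\item[(v2)] viscous flow rule: $\e(\dot p,\dot z)=N(\sigma_D,-V'(z))$,
\smallskip
\end{itemize}
where $N$ is the identity minus the projection onto $K$. We consider sets $K$ of von Mises type. The elastic domain is then $\{|\sigma_D|\le k(z)\}$, where $k$ decreases to a {\em residual strength\/} $k_\infty>0$.

It is proved in \cite{DDMM} that, as $\e\to0$, subsequences of solutions converge in the sense of generalized Young measures. The limits, called {\em approximable quasistatic evolutions\/}, satisfy equilibrium, the stress constraint, and an energy inequality. In a spatially homogeneous example the limit is unique and its stress-strain curve has a decreasing branch. Global minimization does not produce this branch, since it leads to perfect plasticity with yield stress $k_\infty$ \cite{DDMM2}. These results leave open whether, in general, the viscous solutions converge, whether their limits balance the energy away from jumps, and whether the criterion is rate-independent.

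Vanishing viscosity has since become a standard tool for nonconvex rate-independent systems (see \cite{EM} and \cite{MRS}). In plasticity, limit evolutions with an energy balance have been obtained after adding a length scale to the model, through a mollified stress \cite{DDS,FM} or through a gradient of the internal variable \cite{CR}. For the local model it is well known in mechanics that the response depends on the size of the softening zone \cite{Baz}, and that with viscosity this size is set by the imperfections \cite{Nee}. Rigorous results on localization in other models are given in \cite{KLT} and \cite{OS}. Failure of selection by vanishing diffusivity has been proved for transport equations with specially constructed velocity fields \cite{CCS,HT}.

We answer the three questions in the negative, for generic data in the sense of Baire. The main result (Theorem~\ref{main}) concerns plane strain in an arbitrary smooth domain, with an arbitrary smooth boundary displacement. For a residual set of continuous initial values $z_0$ of the internal variable, either the body stays elastic forever, or {\em the viscous solutions stop converging at the first yield time\/}. The stress then has a continuum of limit points, given by {\em viscous shear bands\/}. In such a band the slip $s$ and the shear traction $\tau$ satisfy
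$$
\dot s=M\,F(\tau)\,,
$$
where $F$ is the overstress function of the fully softened material. The {\em fluidity\/} $M$ is a function of time and position, restricted only by inequalities. These limits are continuous in time and dissipate viscous energy at a positive rate. Another limit point jumps at the first yield time. For every datum, smooth or not, each band is a limit of viscous solutions whose initial data converge uniformly to that datum (Theorem~\ref{approx}).

In simple shear the result is global in time, and for layered data in any dimension we determine all the limit stresses (Theorem~\ref{shear}). They depend on the softening law only through the peak strength and the fully softened state. At constant loading rate, every concave curve descending from the peak to the residual strength occurs. A change of time scale does not preserve the set of limits, so the criterion is not rate-independent (Remark~\ref{rate}).

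The topology of the data matters. In the space $L^2(\Om)$ used in \cite{DDMM} the generic behaviour in plane strain is convergence of the stress, but to the perfectly plastic solution of \cite{DDMM2} (Theorem~\ref{L2}). Thus in neither space does the criterion generically single out a softening branch.

The proof of the main result has three ingredients. First, fully softened lamellae with volume fraction $\e M$ act as a material of fluidity $M$, because their strain rate is of order $1/\e$. We construct them by the classical technique of lamination (see \cite{Tar}). Second, once the stress at a point has come close to the yield surface, a lamella of almost the same initial strength as its surroundings can be made to soften there at any prescribed later time. We find it by solving the flow rule with a final condition, in the spirit of the canard solutions of \cite{BCDD}. Third, the stress has to be brought to the yield surface along a whole segment, although first yield occurs at one point. We do this with a slip front of thickness $h$ and slope of order $1/\log(1/h)$. The front raises the stress at its tip by a prescribed amount and leaves no trace as $h\to0$. Weak tip singularities of this kind are known for cracks with viscous friction \cite{BM}.

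Our perturbations are small in the uniform norm only, and we do not decide whether the viscous solutions converge for a fixed smooth datum. We also do not treat non-layered data in dimension three, where the direction of slip in a lamella cannot be prescribed.

\section{Notation and preliminary results}\label{prelim}

\subsection{Mathematical preliminaries}
We first fix the notation and record a category argument.

\medskip\noindent{\bf Matrices.}
The trace-free symmetric $2{\times}2$ matrices have the orthonormal basis
$$
m:=\sqrt2\,e_1{\odot}e_2\,,\qquad m^\perp:=(e_2{\otimes}e_2-e_1{\otimes}e_1)/\sqrt2\,.
$$
Any such matrix of norm one becomes $m$ after a rotation of the axes. For a stress $\sigma$ we write $\sigma_D=\tau m+\beta m^\perp$, and $\tau$ and $\beta$ inherit the indices of $\sigma$.

\medskip\noindent{\bf Functions.}
The $L^r$ norm is $\|\cdot\|_r$. We fix a smooth function $\rho\ge0$ with support in $[-1,1]$ and integral one, and set $\rho_h:=h^{-1}\rho(\cdot/h)$. The positive constants $c$ and $C$ may change from line to line.

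\medskip\noindent{\bf Generic properties.}
A set is {\em residual\/} if it contains a countable intersection of dense open sets. We use the following standard form of the category argument.

\begin{lemma}\label{baire}
Let $\Phi_\e$, $\e>0$, be continuous maps from a metric space into a separable metric space. For every $z$ in a residual set the following holds: if $z_n\to z$, $\e_n\to0$, and $\Phi_{\e_n}(z_n)\to X$, then $\Phi_{\e'_n}(z)\to X$ for some sequence $\e'_n\to0$.
\end{lemma}

\begin{proof}
For $O$ in a countable base of the target and $i\in\mathbb N$, the set $U_{O,i}:=\bigcup_{\e<1/i}\Phi_\e^{-1}(O)$ is open, so its boundary is closed and nowhere dense. Let $z$ belong to none of these boundaries. If $X\in O$, then $z\in\ol{U_{O,i}}$, hence $z\in U_{O,i}$, for every $i$.
\end{proof}

\subsection{Mechanical preliminaries}
We now describe the model. Results of \cite{DDMM} are numbered as in the arXiv version.

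\medskip\noindent{\bf The body and the load.}
The material is isotropic, $\C\xi=2\mu\xi_D+\kappa(\operatorname{tr}\xi)I$ with $\mu,\kappa>0$. The initial displacement and strains are zero, and $\sigma^e$ denotes the stress of the purely elastic solution. Except in Section~\ref{secL2} we are in one of three cases.
\begin{itemize}
\item[(D)] {\it Dirichlet problem.} The set $\Om\subset\R^2$ is a smooth bounded domain, and $w$ is prescribed on $\partial\Om$. It is smooth in $(t,x)$, with $w(0)=0$.
\item[(P)] {\it Periodic simple shear.} Here $\Om=(-\frac12,\frac12){\times}(\R/\mathbb Z)$ and $w=\gamma(t)x_1e_2/(\sqrt2\mu)$, so that $\sigma^e=\gamma(t)m$. The function $\gamma$ is smooth, $\gamma(0)=0$, $\dot\gamma>0$, and $\gamma(+\infty)=+\infty$.
\item[(L)] {\it Layered simple shear.} This is the analogue of (P) in any dimension $d\ge2$, with $z_0$ depending only on $x_1$. By \cite[Theorems~6.1 and~6.3]{DDMM} it is equivalent to a scalar problem on $\Om=(-\frac12,\frac12)$. We then put $m=1$ and drop all terms containing $m^\perp$.
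\end{itemize}

\medskip\noindent{\bf The yield set and the softening potential.}
We assume that
$$
K=\{(\sigma,\zeta):|\zeta|\le b_K,\ |\sigma|\le R(\zeta)\}\,,
$$
where $R\ge0$ is even, concave, continuous, and of class $C^2$ with $R'<0$ on $(0,b_K)$. The potential $V$ is even and of class $C^3$, and $Z:=-V'$. For some $\theta_\infty\in(0,+\infty]$ we have $Z'>0$ on $(0,\theta_\infty)$ and $Z'=0$ on $[\theta_\infty,+\infty)$. Finally,
\begin{equation}\label{hypV}
\zeta_\infty:=Z(+\infty)<b_K\,,\qquad \int_0^\infty\sup_{\theta'\ge\theta}Z'(\theta')\,d\theta<+\infty\,.
\end{equation}
This covers the model of \cite[Section~7]{DDMM}, and that of \cite[Section~8]{DDMM} when its potential is $C^3$ with $V''<0$ on $(0,1)$. We set $k:=R\circ Z$ and $k_\infty:=R(\zeta_\infty)>0$. Then $k$ is a decreasing diffeomorphism of $(0,\theta_\infty)$ onto $(k_\infty,k(0))$.

By symmetry $N(\sigma,\zeta)=\big(N_1(|\sigma|,\zeta)\,\sigma/|\sigma|,\,N_2(|\sigma|,\zeta)\big)$. The flow law of the fully softened material is given by
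$$
F(\tau):=N_1(\tau,\zeta_\infty)\,,\qquad G(\tau):=N_2(\tau,\zeta_\infty)\,.
$$
Since $N$ is the identity minus a projection, it is $1$-Lipschitz and
\begin{equation}\label{firm}
|N(\xi)-N(\xi')|^2\le(N(\xi)-N(\xi'))\cdot(\xi-\xi')\,.
\end{equation}

\begin{lemma}\label{proj}
Let $g_+<k(0)$. On the rectangle $[0,g_+]{\times}[0,\zeta_\infty]$ the function $N_1$ is nondecreasing in its first variable, and
\begin{gather}
c\,(g-R(\zeta))^+\le N_i(g,\zeta)\le C\,(g-R(\zeta))^+\qquad(i=1,2)\,,\label{N1}\\
N_2(g,\zeta)\ge N_2(g',\zeta')\quad\text{whenever }\ \zeta-\zeta'\ge C|g-g'|\,.\label{N2}
\end{gather}
Where $g>R(\zeta)$, the functions $N_i$ are $C^1$ and $N_1/N_2$ is Lipschitz. In particular, $F$ is positive, nondecreasing, and $C^1$ on $(k_\infty,k(0))$.
\end{lemma}

\begin{proof}
If $g>R(\zeta)$, the projection of $(g,\zeta)$ has smaller coordinates. It therefore lies on the compact $C^2$ arc $\{(R(\zeta'),\zeta'):0<\zeta'\le\zeta_\infty,\ R(\zeta')\le g_+\}$. Both components of the outer unit normal $n$ to this arc are bounded below by a positive constant, and $(N_1,N_2)$ is the distance times $n$. This gives \eqref{N1} and the regularity. The Jacobian of $(N_1,N_2)$ is symmetric, lies between $0$ and the identity, and leaves $n$ fixed. Hence $\partial_gN_1\ge0$, $\partial_\zeta N_2\ge n_2^2$, and $|\partial_gN_2|\le1$. Since the Jacobian vanishes for $g<R(\zeta)$, integration along segments gives \eqref{N2}.
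\end{proof}

\medskip\noindent{\bf The stress generated by a plastic strain.}
Let $Sp:=\C(p-Ev)$, where $v\in H^1$ vanishes on $\partial\Om$ and is determined by $\dv Sp=0$. In case (L) we have $Sp=2\mu\int_\Om p\,dx$. The operator $S$ is bounded on $L^2$ and, by the Schauder estimates for elliptic systems (see \cite[Chapter~5]{GM}), on $C^\alpha(\ol\Om)$ for $0<\alpha<1$.

Let $c_0:=2\mu\kappa/(\mu+\kappa)$ and $\A\xi:=2c_0\,\xi_{22}\,e_2{\otimes}e_2$, with $\A:=0$ in case (L). Then $\A m=0$ and $(\A m^\perp)_D=c_0m^\perp$. Suppose that $f(x,r)$ is bounded, a.e.\ continuous, and $1$-periodic in $r$ with mean zero. For $f^\nu(x):=f(x,\nu x_1)$ we have the lamination formula
\begin{equation}\label{lam}
\|Sf^\nu-\A f^\nu\|_2\to0\qquad\text{as }\nu\to\infty\,.
\end{equation}
By approximation it is enough to check it for $f=\varphi(x)W'(r)\xi$, with $\varphi\in C^\infty_c(\Om)$ and $W$ smooth and periodic. There is a vector $v$ with $\C(\xi-e_1{\odot}v)=\A\xi$. The displacement $v^\nu:=\nu^{-1}\varphi\,W(\nu x_1)v$ satisfies $\C(f^\nu-Ev^\nu)=\A f^\nu+O(1/\nu)$, and $\dv\A f^\nu\to0$ in $H^{-1}$. This proves \eqref{lam}.

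In the whole plane $S$ has the symbol $\xi\mapsto2c_0(\xi:n{\otimes}n)\,n{\otimes}n$, where $n$ is a unit vector orthogonal to the frequency. Let $a$ be a scalar function or measure supported in a fixed compact subset of $\Om$, or of an open period cell in case (P). Inverting the Fourier transform we obtain
\begin{equation}\label{ker}
S(am)=\mathbb K*\partial_2a+\mathcal R[a]\,.
\end{equation}
Here $\mathcal R$ is an integral operator with smooth kernel, and $\mathbb K$ is the stress of an edge dislocation (see \cite{HL}). It is smooth away from the origin, homogeneous of degree $-1$, and
$$
\mathbb K_D=c_0(K_1m-K_2m^\perp)\,,\qquad K_1=\frac{x_2(x_2^2-x_1^2)}{\pi|x|^4}\,,\qquad K_2=\frac{2x_1x_2^2}{\pi|x|^4}\,.
$$

\medskip\noindent{\bf The viscous evolution and its limits.}
Conditions (v1) and (v2) are equivalent to
\begin{equation}\label{ode}
\sigma=\sigma^e-Sp\,,\qquad\e(\dot p,\dot z)=N(\sigma_D,Z(z))\,,\qquad(p,z)(0)=(0,z_0)\,.
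\end{equation}
This is an ordinary differential equation in $L^2$ with Lipschitz right-hand side. As $N_2$ has the sign of $\zeta$, the function $|z|$ is nondecreasing in time. We attach to the solution its viscous dissipation and its {\em state\/},
$$
\D_\e(t):=\e\int_0^t\|(\dot p,\dot z)\|_2^2\,dt'\,,\qquad X_\e[z_0]:=(\sigma,p,z,\D_\e)\,.
$$
The state takes values in the separable space $\X:=L^2{\times}(H^2)'{\times}(H^2)'{\times}\R$. Measures embed compactly in $(H^2)'$, and the map $z_0\mapsto X_\e[z_0]$ is continuous from $L^2$ into $C([0,T];\X)$. A function $X\colon[0,T]\to\X$ is a {\em limit point\/} for $z_0$ if $X_{\e_n}[z_0]\to X$ locally uniformly on $[0,T)$ for some $\e_n\to0$.

We need the following facts from \cite{DDMM}. The quantities $\|\sigma(t)\|_2$ and $\D_\e(t)$ are bounded, uniformly in $\e$ and locally uniformly in $t$ (Lemma~5.2). Every sequence $\e_n\to0$ has a subsequence that generates an approximable quasistatic evolution on $[0,+\infty)$ (proof of Theorem~5.6). This evolution is weakly left-continuous. For a.e.\ $t$ its stress, and the barycentre of its Young measure, are the weak limits of $\sigma(t)$ and of $(p(t),z(t))$. Its energy inequality comes from discarding $\D_\e$ in the viscous energy balance (Theorems~4.3 and~5.4).

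Hence every continuous limit point $X=(\sigma,p,z,\D)$ gives on $[0,T]$ the stress and the barycentre of an approximable quasistatic evolution. The two sides of its energy inequality differ by at least $\D(t)$.

\medskip\noindent{\bf The initial data.}
They range in the open subset
$$
\ZZ:=\{z_0\in C(\ol\Om):0<z_0<\theta_\infty\}
$$
of $C(\ol\Om)$, and $Y:=k(z_0)$ is the {\em initial strength\/}. The {\em first yield time\/} $t_0\in(0,+\infty]$ is the first time at which $|\sigma^e_D(t,x)|=Y(x)$ for some $x\in\ol\Om$. Such an $x$ is a {\em contact point\/}. Up to time $t_0$ the solution of \eqref{ode} is elastic.

\begin{lemma}\label{contact}
For $z_0$ in a residual subset of $\ZZ$, either $t_0=+\infty$, or there is exactly one contact point and it belongs to $\Om$.
\end{lemma}

\begin{proof}
Let $\mathcal O_n$ consist of the data for which either $t_0>n$, or there are a time $t_1$ and a ball $B\Subset\Om$ of radius less than $1/n$ such that $|\sigma^e_D|<Y$ on $[0,t_1]{\times}(\ol\Om\setminus B)$ and $|\sigma^e_D(t_1,x)|>Y(x)$ for some $x\in B$. This set is open. If $t_0\le n$, choose an interior point where $Y-|\sigma^e_D(t_0)|<\delta$. Add $\delta$ to $Y$ and subtract a narrow bump of height $2\delta$ centred at that point. The new datum is in $\mathcal O_n$, so $\mathcal O_n$ is dense. The data in $\bigcap_n\mathcal O_n$ have the required property.
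\end{proof}

\section{The lamella problem}\label{seclam}

In this section we show that a lamella normal to $e_1$, surrounded by material with a given stress history, can be made to soften at a prescribed time.

Fix $I=[t_*,T]$, a time $T'\in(t_*,T)$, and an interval $J=[\tau_-,\tau_+]\subset(k_\infty,k(0))$. Choose $g_+\in(\tau_+,k(0))$ and $0<\theta_-<\theta_*<\theta_\infty$ with $k(\theta_-)>g_+$ and $k(\theta_*)<\tau_-$. The {\em input\/} is a continuous function $\sigma$ from $I$ into the rectangle
$$
\Q_J:=\{\tau m+\beta m^\perp:\tau\in J,\ |\beta|\le\phi_J\}\,.
$$
The unknowns are the plastic strain $q=\alpha m+bm^\perp$ and the internal variable $y$ of the lamella. They solve
\begin{equation}\label{bvp}
\e(\dot q,\dot y)=N(\sigma-c_0bm^\perp,Z(y))\,,\qquad q(t_*)=0\,,\qquad y(T')=\theta_*\,,
\end{equation}
with $y(t_*)\ge\theta_-$. The prefix $\delta$ denotes the difference between the quantities associated with two inputs.

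\begin{lemma}\label{lamella}
There is $\phi_J>0$, depending only on $J$, $K$, $V$, and $\C$, such that the following holds. For every input and every $\e\in(0,1)$, problem \eqref{bvp} has a unique solution. It depends continuously on the input, and $|b|+\e|\dot q|+\e\dot y\le C$. As $\e\to0$, uniformly over all inputs with a given modulus of continuity $\varpi$,
\begin{gather}
k(y(t_*))-\max_{[t_*,T']}|\sigma|\to0\,,\label{la}\\
\e(\dot q,\dot y)-1_{(T',T)}\,(F(\tau)m,G(\tau))\to0\quad\text{in }L^2(I)\,,\label{lb}\\
\e|\delta q(t)|\le C\int_{t_*}^t|\delta\sigma|\,dt'+o(1)\max_I|\delta\sigma|\qquad(t\in I)\,.\label{lc}
\end{gather}
The constant $C$ does not depend on $\varpi$.
\end{lemma}

\begin{proof}
We write $\phi=\phi_J$ and require $2\phi\le g_+-\tau_+$. The constants $c$ and $C$ do not depend on $\phi$. Put $\tilde\beta:=\beta-c_0b$ and $g:=(\tau^2+\tilde\beta^2)^{1/2}$.

\medskip\noindent{\it Step 1. Existence.}
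For every initial value $y(t_*)\ge\theta_-$ the function $y$ is nondecreasing and
\begin{equation}\label{beq}
\e\dot b=N_1(g,Z(y))\,\tilde\beta/g\,.
\end{equation}
Hence $c_0|b|\le\phi$, $|\tilde\beta|\le2\phi$, and $\tau_-\le g\le g_+$, so Lemma~\ref{proj} applies. The solution starting from $\theta_-$ is constant, and the one starting from $\theta_*$ has $y(T')\ge\theta_*$. By continuity some initial value in between gives $y(T')=\theta_*$. On $[t_*,T']$ we then have $\theta_-\le y\le\theta_*$, a range in which $Z'\ge c$ and $k'\le-c$. By \eqref{N1},
\begin{equation}\label{qy}
|\dot q|\le C\dot y\,,\qquad|\dot b|\le C\phi\,\dot y\,.
\end{equation}

\medskip\noindent{\it Step 2. Proof of \eqref{la} and \eqref{lb}.}
Let $y_0:=y(t_*)$. If $k(y_0)\ge\max_{[t_*,T']}|\sigma|$, then $y$ is constant on $[t_*,T']$, which is impossible since $k(\theta_*)<\tau_-$. On the other hand, by \eqref{qy}, on $[t_*,T']$ we have
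$$
g\ge|\sigma|-C\phi|b|\ge|\sigma|-C\phi^2(y-y_0)\,,\qquad k(y)\le k(y_0)-c(y-y_0)\,.
$$
For small $\phi$ this gives $g-k(y)\ge|\sigma|-k(y_0)$. By \eqref{N1} we get $\int_{t_*}^{T'}(|\sigma|-k(y_0))^+dt\le C\e$, and \eqref{la} follows by equicontinuity.

The bounded function $\e|(\dot q,\dot y)|$ has integral $O(\e)$ on $[t_*,T']$. After $T'$ we have $g-k(y)\ge\tau_--k(\theta_*)$, hence
\begin{equation}\label{after}
N_1\ge c\,,\qquad N_2\ge c\,,\qquad y(t)\ge\theta_*+c\,(t-T')/\e\,.
\end{equation}
Thus $Z(y)\to\zeta_\infty$ locally uniformly on $(T',T]$. By \eqref{beq}, $c_0b$ relaxes to $\beta$ at a rate at least $c/\e$, so $\tilde\beta\to0$ in the same sense. This proves \eqref{lb}.

\medskip\noindent{\it Step 3. Comparison of two solutions before $T'$.}
Here $\|\cdot\|$ is the supremum norm on $[t_*,T']$. We have $\|\delta g\|\le\|\delta\sigma\|+C\phi\|\delta b\|$. By \eqref{N2}, $|\delta y|$ is nondecreasing as long as it exceeds $C\|\delta g\|$. Since $\delta y(T')=0$, it follows that
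\begin{equation}\label{dy}
\|\delta y\|\le C\|\delta\sigma\|+C\phi\|\delta b\|\,.
\end{equation}
By \eqref{firm} and Young's inequality,
$$
\frac\e2\,|\delta\dot y|^2+\frac{c_0}2\frac d{dt}|\delta b|^2\le\frac{|\delta\sigma|^2}{2\e}+\delta\dot y\;\delta Z(y)\,.
$$
Write $\delta Z(y)=\omega\,\delta y$, where $\omega(t)$ is the mean of $Z'$ between the two values of $y(t)$. Both solutions are monotone with values in $[\theta_-,\theta_*]$, so $\omega$ and its total variation are bounded. Integrating by parts we get $\int_{t_*}^t\delta\dot y\,\delta Z(y)\le C\|\delta y\|^2$. Therefore
$$
\|\delta b\|^2+\e\int_{t_*}^{T'}|\delta\dot y|^2\le C\,\frac{T-t_*}{\e}\,\|\delta\sigma\|^2+C\|\delta y\|^2\,.
$$
We now fix $\phi$ so small that the term $\phi\|\delta b\|$ in \eqref{dy} can be absorbed. From here on constants may depend on $I$. We obtain
\begin{equation}\label{db}
\|\delta b\|+\|\delta y\|\le C\e^{-1/2}\|\delta\sigma\|\,,\qquad\int_{t_*}^{T'}|\delta\dot y|\le C\e^{-1}\|\delta\sigma\|\,.
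\end{equation}
This gives uniqueness and continuous dependence.

By Lemma~\ref{proj}, $\dot q=\varrho(\sigma,b,y)\,\dot y$ for a bounded Lipschitz function $\varrho$. Let $\varrho_1$ and $\varrho_2$ be its values along the two solutions. Define $\varrho^\flat$ as $\varrho_2$, but with the input mollified in time at scale $\ell:=\e^{1/4}$. Then $|\varrho_2-\varrho^\flat|\le C\varpi(\ell)$, and the variation of $\varrho^\flat$ is at most $C/\ell$. We have
$$
\delta\dot q=(\varrho_1-\varrho_2)\,\dot y_1+(\varrho_2-\varrho^\flat)\,\delta\dot y+\varrho^\flat\,\delta\dot y\,.
$$
Integrate in time, by parts in the last term, and use \eqref{db}. The result is
$$
\e\|\delta q\|\le C\big(\e^{1/2}+\varpi(\ell)+\e^{1/2}/\ell\big)\|\delta\sigma\|\,,
$$
which proves \eqref{lc} for $t\le T'$.

\medskip\noindent{\it Step 4. Comparison after $T'$.}
By \eqref{after} and \eqref{hypV} we have $|\delta Z(y)|\le\omega_\e(t)|\delta y|$, with $\int_{T'}^T\omega_\e\,dt\le C\e$. The derivative of $N_1\tilde\beta/g$ with respect to $\tilde\beta$ is at least $N_1\tau^2/g^3\ge c$. Therefore
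\begin{align*}
\e\tfrac d{dt}|\delta b|&\le-c|\delta b|+C|\delta\sigma|+C\omega_\e|\delta y|\,,\\
\e\tfrac d{dt}(|\delta\alpha|+|\delta y|)&\le C|\delta b|+C|\delta\sigma|+C\omega_\e|\delta y|\,.
\end{align*}
For $C'$ large, $U:=|\delta\alpha|+|\delta y|+C'|\delta b|$ satisfies $\e\dot U\le C|\delta\sigma|+C\omega_\e U$. Gronwall's lemma gives $\e U(t)\le C\e U(T')+C\int_{T'}^t|\delta\sigma|$. Together with Step~3 this proves \eqref{lc}.
\end{proof}

\section{Evolutions with prescribed fluidity}

We now show that a slightly perturbed softening material can imitate a viscoplastic one. The fluidity has to be nondecreasing in time, and it can be positive only where the stress has already come close to the initial strength.

Let $z_0\in\ZZ$, $I=[t_*,T]$, and let $\eta>0$ satisfy
\begin{equation}\label{eta}
k_\infty<Y\pm2\eta<k(0)\ \text{ on }\ol\Om\,,\qquad|\sigma^e_D|\le Y-2\eta\ \text{ on }[0,t_*]{\times}\ol\Om\,.
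\end{equation}
Define $z_0^\eta\in\ZZ$ by $k(z_0^\eta)=Y+2\eta$. Let $M\colon I{\times}\ol\Om\to[0,+\infty)$ be nondecreasing in $t$, with $M(t_*)=0$ and $M(t)$ bounded in $C^{1/2}(\ol\Om)$. Let $a(t)$, also bounded in $C^{1/2}(\ol\Om)$, solve
\begin{equation}\label{ideal}
\dot a=MF(\tau)\,,\qquad a(t_*)=0\,,\qquad\sigma=\sigma^e-S(am)\,.
\end{equation}
We extend $M$ and $a$ by zero to $[0,t_*]$ and set
$$
X(t):=\Big(\sigma(t),\ a(t)m,\ z_0^\eta+\int_0^tMG(\tau),\ \int_0^t\!\!\int_\Om M\big(F(\tau)^2+G(\tau)^2\big)\Big)\,.
$$

\begin{proposition}\label{real}
Assume that, for some $J$,
\begin{itemize}
\item[(r1)] $|\sigma_D|\le Y+\eta$ on $I{\times}\ol\Om$;
\item[(r2)] $\sigma_D$ maps $I{\times}\{M(T)>0\}$ into a compact subset of the interior of $\Q_J$;
\item[(r3)] $\max_{t'\in[t_*,t]}|\sigma_D(t',x)|\ge Y(x)-\eta$ whenever $M(t,x)>0$.
\end{itemize}
Then, for every $\delta>0$ and all sufficiently small $\e$, there is $z_0'\in\ZZ$ with $|k(z_0')-Y|\le2\eta$ such that $\|X_\e[z_0'](t)-X(t)\|_\X<\delta$ on $[0,T]$.
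\end{proposition}

\begin{proof}
Let $\Pi$ be the projection onto $\Q_J$. By (r2), equation \eqref{ideal} is unchanged if $\tau$ is replaced by $m:\Pi\sigma_D$. We call the result the {\em truncated equation\/}. By Gronwall's lemma it is well posed in $L^2$, and its solutions are bounded in $C^{1/2}$ in terms of $\sup_t\|M(t)\|_{C^{1/2}}$.

\medskip\noindent{\it Step 1. Reduction to a step function.}
Given $t_*=T_0<T_1<\dots<T_n<T$, put $M_j:=M(T_j)-M(T_{j-1})\ge0$. As the partition is refined, $\sum_jM_j1_{\{t>T_j\}}$ converges to $M$ in $L^1(I;L^\infty)$. The corresponding solutions of the truncated equation converge to $a$ in $C(I;L^2)$, hence in $C(I;C^{1/4})$ by interpolation. Their stresses thus converge uniformly. We may therefore assume that $M=\sum_jM_j1_{\{t>T_j\}}$, that (r2) holds, that $|\sigma_D|\le Y+\frac32\eta$, and that
\begin{equation}\label{touch}
\max_{t\in[t_*,T_j]}|\sigma_D(t,x)|\ge Y(x)-\tfrac32\eta\qquad\text{whenever }M_j(x)>0\,.
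\end{equation}

\medskip\noindent{\it Step 2. The homogenized problem.}
We shall use $n$ families of lamellae, with volume fractions $\e M_j(x)$, in an elastic matrix. If the mean plastic strain is $P$, the deviatoric stress in the matrix will be
$$
\hat\sigma:=(\sigma^e-SP+\A P)_D\,.
$$
Given $P$, let $(q_j,y_j)(\cdot,x)$ solve \eqref{bvp} with $T'=T_j$ and input $\Pi\hat\sigma(\cdot,x)$. We look for a fixed point of $\mathcal TP:=\e\sum_jM_jq_j$.

Apply \eqref{lc} to the inputs at two points of $\ol\Om$. On any set of functions $P$ that produce equicontinuous inputs, we find that $|\partial_t\mathcal TP|\le C_1$ and
$$
\|\mathcal TP(t)\|_{C^{1/2}}\le C_1\Big(1+\int_{t_*}^t\|P\|_{C^{1/2}}\Big)+o(1)\Big(1+\sup_I\|P\|_{C^{1/2}}\Big)\,,
$$
where $C_1$ depends neither on $\e$ nor on the set. Let
$$
\mathcal B:=\{P:|\partial_tP|\le C_1,\ \|P(t)\|_{C^{1/2}}\le4C_1e^{2C_1(t-t_*)}\}\,.
$$
This is a compact convex subset of $C(I;C^{1/4})$, so the inputs it produces are equicontinuous. For small $\e$ the continuous map $\mathcal T$ sends $\mathcal B$ into itself, and Schauder's theorem gives a fixed point $P_\e$.

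By \eqref{lb}, every cluster point of $P_\e$ in $\mathcal B$ is a scalar multiple of $m$ whose coefficient solves the truncated equation. Hence $P_\e\to am$ in $C(I;C^{1/4})$ and, as $\A m=0$, we have $\hat\sigma\to\sigma_D$ uniformly. Using (r2), \eqref{la}, and \eqref{touch}, we conclude that for small $\e$
\begin{equation}\label{good}
\begin{gathered}
|\hat\sigma|\le Y+2\eta\quad\text{on }I{\times}\ol\Om\,,\\
\Pi\hat\sigma=\hat\sigma\quad\text{and}\quad|k(y_j(t_*))-Y|\le2\eta\quad\text{where }M_j>0\,.
\end{gathered}
\end{equation}
We extend $q_j$ and $y_j$ to $[0,t_*]$ as constants in time. By \eqref{eta} and \eqref{good}, the differential equation in \eqref{bvp} holds on all of $[0,T]$, with input $\hat\sigma$, wherever $M_j>0$.

\medskip\noindent{\it Step 3. Lamination.}
Fix a small $\e$, with $\e\sum_jM_j<1$. Let $E_j^\nu$ be the set of points $x$ at which the fractional part of $\nu x_1$ lies in $[\e\sum_{i<j}M_i(x),\,\e\sum_{i\le j}M_i(x))$. Define
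$$
(p^\nu,z^\nu):=(q_j,y_j)\ \text{ on }E_j^\nu\,,\qquad(p^\nu,z^\nu):=(0,z_0^\eta)\ \text{ elsewhere.}
$$
By \eqref{lam}, as $\nu\to\infty$,
\begin{equation}\label{snu}
\sigma^e-Sp^\nu=\sigma^e-SP_\e-\A(p^\nu-P_\e)+o(1)\quad\text{in }C([0,T];L^2)\,.
\end{equation}
Up to the error term, the deviator of the right-hand side equals $\hat\sigma-c_0b_jm^\perp$ on $E_j^\nu$ and $\hat\sigma$ elsewhere. By \eqref{good}, $(p^\nu,z^\nu)$ solves \eqref{ode}, with initial value $z^\nu(0)$, up to a residual that tends to zero in $L^2$. By Gronwall's lemma the exact solution differs from $(p^\nu,z^\nu)$ by $o(1)$ in $C^1([0,T];L^2)$.

As $\nu\to\infty$, the last three components of $X_\e[z^\nu(0)]$ therefore converge, uniformly in time, to
$$
P_\e\,,\qquad z_0^\eta+\e\sum_jM_j(y_j-z_0^\eta)\,,\qquad\sum_j\int_0^t\!\!\int_\Om M_j\,|\e(\dot q_j,\dot y_j)|^2\,.
$$
By \eqref{lb} these tend to the corresponding components of $X$ as $\e\to0$. The functions $\A q_j$ are bounded, and the lamellae have volume $O(\e)$. So $\A(p^\nu-P_\e)$ is $O(\e^{1/2})$ in $L^2$ for large $\nu$, and \eqref{snu} takes care of the stress.

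Thus $z^\nu(0)$ has all the required properties, except continuity, if $\e$ is small and $\nu$ is large. Since $X_\e$ is continuous on $L^2$, we may replace it by a continuous approximation satisfying the same pointwise bounds.
\end{proof}

\section{Viscous shear bands}

This section contains the main results.

\subsection{Definition and main results}
Let $z_0\in\ZZ$, with $t_0<T<+\infty$ and with a contact point in $\Om$. We move the origin to this point, and we describe a line of slip $\Lambda$ and a slip $s$.

In case (D) we may also rotate the axes. We take $\Lambda=\{0\}{\times}[\ell_-,\ell_+]\subset\Om$, with $\ell_-<0<\ell_+$, and $s\in C^2([t_0,T];C^3([\ell_-,\ell_+]))$ vanishing outside a compact subinterval of $(\ell_-,\ell_+)$. In cases (P) and (L) we take $\Lambda=\{x_1=0\}$ and $s\in C^2([t_0,T])$, independent of position. We always require $s(t_0)=0$ and $\dot s\ge0$, and we put $s=0$ before $t_0$. Denoting by $\delta_\Lambda$ the length measure on $\Lambda$ (the Dirac mass in case (L)), we set
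$$
p:=s\,m\,\delta_\Lambda\,,\qquad\sigma:=\sigma^e-Sp\,.
$$
In cases (P) and (L) this means $\sigma=(\gamma-2\mu s)m$. In case (D) it follows from \eqref{ker} that $\sigma$ is bounded, and continuous up to each side of $\Lambda$. It is continuous across $\Lambda$ outside the support of $s$, and $\tau$ and $\dot\tau$ are continuous on all of $[t_0,T]{\times}\ol\Om$.

\begin{definition}\label{band}
The slip $s$ defines a {\em viscous shear band\/} if the following conditions hold on $[t_0,T]$:
\begin{itemize}
\smallskip
\item[(b1)] {\it stress constraint:\/} $|\sigma_D|\le Y$ in $\ol\Om\setminus\Lambda$;
\item[(b2)] {\it orientation:\/} for some $J$, the set $Y(\Lambda)$ is contained in the interior of $J$, and both traces of $\sigma_D$ on $\Lambda$ lie in the interior of $\Q_J$;
\item[(b3)] {\it increasing fluidity:\/} $M:=\dot s/F(\tau)$ satisfies $\dot M\ge cM$ on $\Lambda$ for some $c>0$.
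\smallskip
\end{itemize}
The state of the band is $X=(\sigma,p,z,\D)$, where $z=z_0$ and $\D=0$ up to time $t_0$, and afterwards
$$
\dot z=MG(\tau)\,\delta_\Lambda\,,\qquad\dot\D=\int M\big(F(\tau)^2+G(\tau)^2\big)\,d\delta_\Lambda\,.
$$
\end{definition}

\begin{remark}
A band satisfies $(\dot p,\dot z)=M\,N(\tau m,\zeta_\infty)\,\delta_\Lambda$. This is the viscous rule (v2) for the fully softened material, with $M\delta_\Lambda$ in place of $1/\e$. The rate-independent flow rule would require $\tau=k_\infty$ where the band slides, whereas $\tau>k_\infty$ by (b2).
\end{remark}

\begin{theorem}\label{approx}
Let $z_0\in\ZZ$, and let $X$ be the state of a viscous shear band on $[0,T]$. Then there exist $\e_n\to0$ and $z_0^n\in\ZZ$, with $z_0^n\to z_0$ uniformly, such that $X_{\e_n}[z_0^n]\to X$ in $C([0,T];\X)$.
\end{theorem}

We prove this in Subsection~\ref{secproof}, and first derive its consequences.

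\begin{theorem}\label{main}
In each of the cases {\rm(D)}, {\rm(P)}, {\rm(L)} there is a residual set $\mathcal G\subset\ZZ$ such that, for $z_0\in\mathcal G$, every viscous shear band is a limit point, and hence is the restriction of an approximable quasistatic evolution. Moreover, in case {\rm(D)} the following holds for every $z_0\in\mathcal G$ with $t_0<+\infty$.
\begin{itemize}
\item[(a)] For some $T>t_0$ there is a continuum of viscous shear bands on $[0,T]$, with $\dot\D>0$ on $(t_0,T]$, whose stresses are pairwise distinct at every $t\in(t_0,T]$. In particular, for no $t\in(t_0,T)$ does the viscous stress have a weak limit in $L^2$ as $\e\to0$.
\item[(b)] There is an approximable quasistatic evolution that jumps at $t_0$. Its barycentre satisfies $z(t_0)=z_0$ and $(z(t)-z_0)(\ol\Om)\ge c>0$ for every $t>t_0$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{baire} to the maps $X_\e\colon\ZZ\to C([0,T'];\X)$ for every rational $T'$. Let $\mathcal G$ be the intersection of the resulting residual sets with that of Lemma~\ref{contact}. The first statement follows from Theorem~\ref{approx} by a diagonal argument.

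In case (D) let the origin be the unique contact point, and choose the axes so that $\sigma^e_D(t_0,0)=Y(0)m$. Fix $J$ with $Y(0)$ in its interior. Let $\Lambda=\{0\}{\times}[-\ell,\ell]$ and $\varphi:=\varphi_1(\cdot/\ell)$, where $\varphi_1\in C^\infty_c(-1,1)$ and $0\le\varphi_1\le\varphi_1(0)=1$. The field $\Sigma:=S(\varphi m\delta_\Lambda)$ is bounded, $\Sigma:m$ is continuous, and by \eqref{ker}
$$
\Xi:=\Sigma(0):m=\frac{c_0}\pi\int_\R\frac{1-\varphi(y)}{y^2}\,dy+O(\ell)\,.
$$
We fix $\ell$ so small that $\Xi>0$ and that (b2) holds at time $t_0$. For a large constant $A$ and for $v\ge A$, we set
$$
s:=\omega_v(t)\varphi\,,\qquad\omega_v(t):=-\frac1A\log\big(1-Av(t-t_0)\big)\,,\qquad T_v:=t_0+\frac1{2Av}\,.
$$
On $[t_0,T_v]$ we have $\sigma=\sigma^e-\omega_v\Sigma$, together with
$$
0\le\omega_v\le\omega_v(T_v)=\frac{\log2}A\,,\qquad\dot\omega_v\ge A\,,\qquad\ddot\omega_v=A\dot\omega_v^2\,.
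$$

If $A$ is large, (b2) holds by continuity. Where $\varphi>0$ we have $\dot M/M\ge A\dot\omega_v-C(1+\dot\omega_v)\ge1$, with $C$ independent of $A$ and $v$, which gives (b3). In a fixed small neighbourhood of the origin $\sigma_D$ is close to $Y(0)m$, so
$$
\partial_t|\sigma_D|\le C-\tfrac12\,\Xi\,\dot\omega_v<0\,,
$$
and (b1) holds there. Outside this neighbourhood $Y-|\sigma^e_D(t_0)|$ has a positive minimum, so (b1) holds for large $A$. Thus each $v\ge A$ gives a band on $[0,T_v]$. Taking $v\in[A,2A]$ and $T=T_{2A}$ we obtain (a).

At time $T_v$ the mass of $z-z_0$ is at least $c\,\omega_v(T_v)$, a positive number independent of $v$, and $T_v\to t_0$ as $v\to\infty$. Since all these bands are limit points, there are $\e_n\to0$ and $t_n\downarrow t_0$ such that $\int_\Om(z_{\e_n}(t_n)-z_0)\,dx\ge c>0$. As $z_{\e_n}$ is nondecreasing in time, any approximable evolution generated by a subsequence satisfies~(b).
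\end{proof}

\subsection{A slip front}
Condition (r3) prevents us from applying Proposition~\ref{real} directly to a band, because most of $\Lambda$ is strictly below yield. We repair this with the following construction, in cases (D) and (P).

Let $\Theta\colon\R\to\R$ be smooth, with $c\le|\Theta'|\le C$. It gives the arrival time of a front moving along the $x_2$-axis. Let $\Gamma\ge0$ be smooth, with $\{0\}{\times}\supp\Gamma$ compact in $\Om$ (in an open period cell in case (P)), and let $L\ge0$. For small $h>0$ and for $r>0$ put
$$
\lambda:=\frac1{\log(1/h)}\,,\quad\chi(r):=1-e^{-r/h}\,,\quad\psi(r):=e^{Lr+\sqrt r}\chi(r)\,,\quad\Psi(r):=\int_0^r\psi\,.
$$
The three functions are set equal to zero for $r\le0$. The {\em front\/} is
\begin{equation}\label{frontdef}
a(t,x):=\lambda\,\frac{\pi\,\Gamma(x_2)}{c_0|\Theta'(x_2)|}\,\Psi(r)\,\rho_h(x_1)\,,\qquad r:=t-\Theta(x_2)\,.
\end{equation}

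\begin{lemma}\label{front}
Let $\sigma^f:=-S(am)$. Uniformly for $t\in[0,T]$ and $x\in\ol\Om$, as $h\to0$, we have $\|a\|_1+\|\dot a\|_1+\|\sigma^f\|_2=O(\lambda)$ and
\begin{equation}\label{lift}
\sigma^f_D=\vartheta\,\Gamma(x_2)\,m+O(\lambda)\,,\qquad\vartheta:=\lambda\log^+\frac1{|x_1|+|r|+h}\in[0,1]\,.
\end{equation}
Moreover, with $C$ independent of $h$,
\begin{equation}\label{ratef}
\dot\tau^f\le C\lambda\big(\chi'(r)+r^{-1/2}\big)\qquad\text{if }|x_1|\le h\text{ and }r>0\,.
\end{equation}
\end{lemma}

\begin{proof}
By reflection we may assume $\Theta'>0$. Let $y_t:=\Theta^{-1}(t)$, so that $|t-\Theta(y)|$ is comparable to $|y-y_t|$. Write $a=\lambda\,\varsigma(t,x_2)\rho_h(x_1)$. The functions $\varsigma$, $\dot\varsigma$, and $\partial_y\varsigma$ are bounded uniformly in $h$. Hence $\mathcal R[a]$ and $\mathcal R[\dot a]$ in \eqref{ker} are $O(\lambda)$. The integral of $|\mathbb K(x_1,\cdot)|$ over a bounded interval is at most $C(1+|\log|x_1||)$, so $\|\sigma^f\|_2=O(\lambda)$. Since $\int_\R|K_2(x_1,y)|\,dy=1$, we also have $\beta^f=O(\lambda)$.

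Let $\bar K$ be the convolution of $K_1$ with $\rho_h$ in the first variable. It is odd in the second variable. From the formula for $K_1$ and from $\int_\R|K_1(x_1,y)|\,dx_1\le1$ we obtain
\begin{equation}\label{Kbar}
\begin{gathered}
|\bar K(x_1,y)|\le\frac C{|x_1|+|y|+h}\,,\qquad\Big|\bar K(x_1,y)-\frac1{\pi y}\Big|\le C\,\frac{(|x_1|+h)^2}{|y|^3}\,,\\
\bar K(x_1,y)\le0\qquad\text{if }|x_1|\le h\text{ and }y\le-2h\,.
\end{gathered}
\end{equation}
By \eqref{ker},
$$
\tau^f=-\lambda c_0\int\bar K(x_1,x_2-y)\,\partial_y\varsigma(t,y)\,dy+O(\lambda)\,,
$$
and the same formula holds for $\dot\tau^f$ and $\dot\varsigma$.

We have $-c_0\partial_y\varsigma=\pi\Gamma(y)\chi(t-\Theta(y))+f_0(y)$, where $f_0$ has support in $\supp\Gamma$ and is bounded in $C^{1/2}$, uniformly in $h$. As $\bar K$ is odd, $f_0$ contributes $O(\lambda)$ to $\tau^f$. By the first bound in \eqref{Kbar}, we make a further error $O(\lambda)$ if we replace $\chi(t-\Theta(y))$ by $1_{\{y<y_t\}}$, restrict the integral to $|y-x_2|<1$, and replace $\Gamma(y)$ by $\Gamma(x_2)$. Using oddness again,
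$$
\tau^f=\lambda\pi\,\Gamma(x_2)\int_{\min\{|x_2-y_t|,1\}}^1\bar K(x_1,y)\,dy+O(\lambda)\,.
$$
The first two bounds in \eqref{Kbar} now give \eqref{lift}.

Next, $-c_0\partial_y\dot\varsigma=\pi\Gamma(y)\chi'(t-\Theta(y))+f_1(y)$. Since $r\chi'(r)$ and $r^2\chi''(r)$ are bounded uniformly in $h$, we have
$$
|f_1(y)|\le C|y-y_t|^{-1/2}\,,\qquad|f_1'(y)|\le C|y-y_t|^{-3/2}\,.
$$
Split the integral at $|y-x_2|=\frac12|x_2-y_t|$ and use oddness on the inner part. This shows that $f_1$ contributes $O(\lambda r^{-1/2})$ to $\dot\tau^f$. By the sign condition in \eqref{Kbar}, the other term contributes positively only for $y<x_2+2h$, and there $t-\Theta(y)>r-Ch$. Its contribution is thus at most
$$
\frac{C\lambda}h\int_{r-Ch}^\infty\chi'\le\frac{C\lambda}h\,e^{-r/h}=C\lambda\,\chi'(r)\,.
$$
This proves \eqref{ratef}.
\end{proof}

\subsection{Proof of the approximation theorem}\label{secproof}
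We thicken the band, let two fronts run ahead of it, and apply Proposition~\ref{real}.

\begin{proof}[Proof of Theorem~\ref{approx}]
Choose $t_*<t_0$ such that $\sigma^e_D$ is in the interior of $\Q_J$ on $[t_*,t_0]{\times}\Lambda$. Let $\eta$ be so small that \eqref{eta} holds and $Y+\eta<\max J$ on $\Lambda$. We treat case (D) first.

\medskip\noindent{\it Step 1. The thickened band.}
Let $a^0:=s(t,x_2)\rho_h(x_1)$, $\sigma^0:=\sigma^e-S(a^0m)$, and $\Lambda_h:=[-h,h]{\times}[\ell_-,\ell_+]$. By \eqref{ker}, up to an error that tends to zero uniformly with $h$, the value $\sigma^0(t,x)$ is an average of values of $\sigma(t)$ at points within distance $h$ of $x$. The same holds for the time derivatives. Therefore $\sigma^0\to\sigma$ in $C([0,T];L^2)$ and $|\sigma^0_D|\le Y+o(1)$. On $[t_*,T]{\times}\Lambda_h$ the stress $\sigma_D^0$ stays in a fixed compact subset of the interior of $\Q_J$. Finally, $\tau^0\to\tau$ and $\dot\tau^0\to\dot\tau$ uniformly. We fix $L$ larger than $1+\max_J(F'/F)\,\|\dot\tau\|_\infty$.

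\medskip\noindent{\it Step 2. Choice of the fronts.}
At the points $(t,0,y)$ of $[t_*,T]{\times}\Lambda$ where $\sigma$ is continuous, let
$$
\Gamma^*(t,y):=\sqrt{Y^2-\beta^2}-\tau\ge0\,.
$$
This is the increase of $\tau$ that brings $|\sigma_D|$ to $Y$, and $\Gamma^*(t_0,0)=0$. Choose $0<\delta<\min\{t_0-t_*,\ell_+,-\ell_-\}$ such that $\Gamma^*<\eta/4$ on $[t_0-\delta,t_0]{\times}[-\delta,\delta]$. Then choose an increasing arrival time $\Theta_+$ with
$$
\Theta_+(0)=t_0-\delta\,,\qquad\Theta_+<t_0\ \text{ on }[0,\delta]\cup\supp s\,,\qquad\Theta_+(\ell_+)>T\,.
$$
Here $\supp s$ denotes the spatial support. This front crosses the band before the slip starts, and then slows down so as not to leave $\Lambda$. Along its path $\sigma$ is continuous. Hence there is a nonnegative $\Gamma_+\in C^\infty_c(0,\ell_+)$ such that
\begin{equation}\label{Gam}
|\Gamma_+(y)-\Gamma^*(\Theta_+(y),y)|\le\eta/2\qquad\text{if }y\ge0\text{ and }\Theta_+(y)\le T\,.
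\end{equation}
We define a decreasing $\Theta_-$ and a function $\Gamma_-\in C_c^\infty(\ell_-,0)$ in the same way. Let $a^\pm$ be the corresponding fronts \eqref{frontdef}, and set
$$
a^h:=a^0+a^++a^-\,,\qquad\sigma^h:=\sigma^e-S(a^hm)\,.
$$

\medskip\noindent{\it Step 3. The bounds on the stress.}
By \eqref{lift}, the stress of a front tends to zero uniformly outside any fixed neighbourhood of its tip. Near the tip $(0,y_t)$ of the first front, $\sigma^h_D$ is close to $\sigma_D(t,0,y_t)+\vartheta\,\Gamma_+(y_t)m$, with $0\le\vartheta\le1$. By \eqref{Gam} and convexity, this matrix has norm at most $Y+\eta/2$, and it lies in the interior of $\Q_J$ if $\Gamma_+(y_t)>0$. The same holds for the second front. So for small $h$ the stress $\sigma^h$ satisfies (r1), and it maps $[t_*,T]{\times}\Lambda_h$ into a compact subset of the interior of $\Q_J$.

Define $M^h:=\dot a^h/F(\tau^h)$ on $\Lambda_h$ and $M^h:=0$ elsewhere. For fixed $h$ the functions $M^h(t)$ are bounded in $C^{1/2}$, equation \eqref{ideal} holds, and so does (r2). If $M^h(t,x)>0$ and $x_2\ge0$, then $t>\Theta_+(x_2)$. At time $\Theta_+(x_2)$ we have $\vartheta=1+O(\lambda)$ at $x$, so \eqref{Gam} gives $|\sigma^h_D|\ge Y(x)-\eta/2-o(1)$. The case $x_2\le0$ is symmetric. This proves (r3).

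\medskip\noindent{\it Step 4. Monotonicity of the fluidity.}
We show that each of the three quotients $\dot a^0/F(\tau^h)$ and $\dot a^\pm/F(\tau^h)$ is nondecreasing in time. As $F'\ge0$, only an upper bound for $\dot\tau^h$ is needed.

Where $\dot a^+>0$ we have $r:=t-\Theta_+(x_2)>0$, while $t-\Theta_-(x_2)$ is bounded below by a positive constant. By \eqref{ratef} and the choice of $L$, for small $h$
$$
\partial_t\log F(\tau^h)\le L-\tfrac12+C\lambda\big(1+\chi'(r)+r^{-1/2}\big)\le L+\frac1{2\sqrt r}+\frac{\chi'(r)}{\chi(r)}=\partial_t\log\dot a^+\,.
$$
The same argument applies to $a^-$. For $t\ge t_0$ and $x_2\in\supp s$, both $t-\Theta_\pm(x_2)$ are bounded below by a positive constant. There $\tau^h=\tau+o(1)$ and $\dot\tau^h\le\dot\tau+o(1)$, so (b3) gives $\ddot s\ge\dot s\,\partial_t\log F(\tau^h)$ for small $h$. The jump of $\dot a^0$ at $t_0$ is nonnegative. Hence $M^h$ is nondecreasing.

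\medskip\noindent{\it Step 5. Conclusion.}
Proposition~\ref{real} applies to $a^h$ and $M^h$. By Step~1 and Lemma~\ref{front}, the corresponding states converge in $C([0,T];\X)$, as $h\to0$, to the state of the band with $z_0$ replaced by $z_0^\eta$. Letting $\eta\to0$ proves the theorem in case (D).

In case (P) we have $\sigma^0=\sigma$, and one front suffices. On the period cell $0\le x_2\le1$ take $\Theta_+(0)=t_0-\delta$ and $\Theta_+(1)<t_0$. Since $\Gamma^*<\eta/4$ near both ends, there is $\Gamma_+\in C_c^\infty(0,1)$ satisfying the inequality in \eqref{Gam} on $[0,1]$. The rest of the proof is unchanged. In case (L) no front is needed, because $a^0=s(t)\rho_h(x_1)$ satisfies (r1)--(r3) for small $h$.
\end{proof}

\section{The case of simple shear}

We now describe the limit stresses in cases (P) and (L) for all times. Let $Y_0:=\min Y$ be the peak strength, so that $\gamma(t_0)=Y_0$.

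\begin{definition}
A left-continuous function $\tau\colon[0,+\infty)\to[0,Y_0]$ is an {\em admissible response\/} if $\tau=\gamma$ on $[0,t_0]$ and there exist $t_1\in[t_0,+\infty]$ and a nondecreasing function $M\colon(t_0,t_1)\to[0,+\infty)$ such that $\tau=k_\infty$ on $(t_1,+\infty)$, while on $[t_0,t_1)$ the function $\tau$ is a locally absolutely continuous solution of
\begin{equation}\label{resp}
\dot\tau=\dot\gamma-2\mu MF(\tau)\,.
\end{equation}
\end{definition}

Since $F(k_\infty)=0$ and $\dot\gamma>0$, we have $\tau>k_\infty$ on $[t_0,t_1)$. Thus $\tau$ determines $t_1$ and, almost everywhere, $M$.

\begin{theorem}\label{shear}
Let $z_0\in\mathcal G$. In cases {\rm(P)} and {\rm(L)}, for every admissible response $\tau$ there is an approximable quasistatic evolution on $[0,+\infty)$ with stress $\tau(t)m$. In case {\rm(L)} the stress of every approximable quasistatic evolution is an admissible response.
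\end{theorem}

\begin{proof}
{\it Step 1. Every admissible response is attained.}
Extend $M$ by $+\infty$ after $t_1$. Choose $A_n\to\infty$ with $2\mu A_nF(Y_0)>\max_{[0,n+1]}\dot\gamma$. Let $\tau_n$ coincide with $\gamma$ up to $t_0$, and then solve \eqref{resp} with fluidity $\min\{M,A_n\}$. It equals $\tau$ as long as $M\le A_n$. Afterwards, up to time $n+1$, it cannot rise above $Y_0$. Hence $\tau_n\le Y_0$ on $[0,n+1]$, and $\tau_n(t)\to\tau(t)$ for every $t\ne t_1$.

Approximate $\min\{M,A_n\}$ from above in $L^1(t_0,n+1)$ by a smooth positive function with positive derivative. We obtain a solution $\tilde\tau_n$ of \eqref{resp} with $k_\infty<\tilde\tau_n\le\tau_n\le\tilde\tau_n+1/n$ on $[t_0,n+1]$. The slip $s:=(\gamma-\tilde\tau_n)/(2\mu)$ defines a viscous shear band. By Theorem~\ref{main} there is $\e_n<1/n$ for which the viscous stress is within $2/n$ of $\tau_nm$ in $C([0,n];L^2)$. A subsequence of $\e_n$ generates the required evolution.

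\medskip\noindent{\it Step 2. In case {\rm(L)} there are no other limits.}
It is enough to work on a bounded interval $[t_0,T]$. The viscous stress satisfies $\dot\tau_\e=\dot\gamma-2\mu\int_\Om\dot p_\e\,dx$. There is no flow when $|\tau_\e|\le k_\infty$, so $\tau_\e\ge k_\infty$. If $\tau_\e=Y_0+\delta$, with $\delta>0$ small, then $\dot p_\e\ge c_\delta/\e$ on the nonempty open set $\{Y<Y_0+\delta/2\}$. In that case $\dot\tau_\e<0$ for small $\e$. Hence $\tau_\e\le Y_0+\delta_\e$, with $\delta_\e\to0$.

Plastic flow is thus confined to $E_\e:=\{Y\le Y_0+\delta_\e\}$, and $|E_\e|\to0$ because the contact point is unique. Choose $\theta_\e\to\infty$ with $\theta_\e|E_\e|\to0$, and define the nondecreasing function
$$
M_\e(t):=\e^{-1}\,|\{x:z_\e(t,x)\ge\theta_\e\}|\,.
$$
Where $z_\e\ge\theta_\e$ we have $\e\dot p_\e=F(\tau_\e)+o(1)$, uniformly. Elsewhere $0\le\dot p_\e\le C\dot z_\e$ by \eqref{N1}. Therefore
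\begin{equation}\label{eff}
\dot\tau_\e=\dot\gamma-2\mu M_\e\big(F(\tau_\e)+o(1)\big)-f_\e\,,\qquad f_\e\ge0\,,\quad\int_{t_0}^Tf_\e\,dt\le C\theta_\e|E_\e|\,.
\end{equation}

By Helly's theorem, along a subsequence of the given viscosities, $M_\e$ converges pointwise to a nondecreasing function $M$ with values in $[0,+\infty]$. Let $t_1$ be the infimum of the times at which $M=+\infty$. Before $t_1$ we can pass to the limit in \eqref{eff}, and we obtain \eqref{resp}. If $t_1<t'<T$, then
$$
M_\e(t')\int_{t'}^T\big(F(\tau_\e)-o(1)\big)\,dt\le\int_{t'}^T\!\!\int_\Om\dot p_\e\,dx\,dt\le C\,.
$$
Since $M_\e(t')\to\infty$, the limit stress equals $k_\infty$ after $t_1$.
\end{proof}

\begin{remark}\label{rate}
Let $\gamma(t)=t$. Every concave nonincreasing function that starts from $Y_0$ at time $t_0$, and is continued by $k_\infty$ once it reaches that value, gives an admissible response. Indeed, $(1-\dot\tau)/F(\tau)$ is then nondecreasing. Both perfect plasticity at the peak strength and an instantaneous drop to the residual strength are admissible.

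For general $\gamma$, the response $\min\{\gamma,Y_0\}$ is admissible if and only if $\dot\gamma$ is nondecreasing after $t_0$. For generic layered data it is therefore the stress of an approximable evolution when $\gamma(t)=t$, but not when $\gamma(t)=\log(1+t)$. These two loads differ only by a change of the time variable. So the notion of approximable quasistatic evolution is not rate-independent.
\end{remark}

\section{Square integrable initial data}\label{secL2}

Here $\Om\subset\R^2$ is a bounded Lipschitz domain. The datum $w\in H^1_{loc}([0,+\infty);H^1(\Om;\R^2))$, with $w(0)=0$, is prescribed on a closed set $\Gamma_0\subset\partial\Om$ of positive length, and the rest of the boundary is traction-free. The hypotheses on $K$ and $V$ are unchanged.

Let $\mathcal K$ be the set of stresses $\varsigma\in L^2$ that are divergence-free, traction-free outside $\Gamma_0$, and satisfy $|\varsigma_D|\le k_\infty$ a.e. The stress of perfect plasticity at the residual strength is the unique $\bar\sigma\in H^1_{loc}([0,+\infty);L^2)$, with values in $\mathcal K$ and $\bar\sigma(0)=0$, such that for a.e.\ $t$
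\begin{equation}\label{PR}
\langle E\dot w-\C^{-1}\dot{\bar\sigma},\varsigma-\bar\sigma\rangle\le0\qquad\text{for every }\varsigma\in\mathcal K
\end{equation}
(see \cite[Theorem~3.6]{Bre}).

\begin{theorem}\label{L2}
There is a residual subset of $L^2(\Om)$, independent of $w$, such that for every $z_0$ in it the viscous stresses $\sigma_\e$ converge to $\bar\sigma$ in $C([0,T];L^2)$ for every $T>0$.
\end{theorem}

\begin{proof}
{\it Step 1. Weak layers.}
Consider a closed segment in $\Om$ with rational endpoints, written as $\{0\}{\times}[\ell_-,\ell_+]$ in suitable coordinates, and let $n\in\mathbb N$. Consider the data $z_0$ for which the mean of $k(z_0)$ is less than $k_\infty+1/n$ on some strip $(r,r+h){\times}(\ell_-,\ell_+)\subset\Om$ with $|r|+h<1/n$. They form an open set, since $k$ is Lipschitz. This set is dense, since $z_0$ can be made large on a thin strip. Let $z_0$ belong to all these sets.

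Let $\sigma\in L^2$ be divergence-free, with $|\sigma_D|\le k(z_0)$ a.e. For a nonnegative $\varphi\in C^\infty_c(\ell_-,\ell_+)$, the function $f(x_1):=\int\varphi\,\tau\,dx_2$ has derivative $\sqrt2\int\varphi'\sigma_{22}\,dx_2\in L^2$, so it is continuous. Averaging over the strips we get $f(0)\le k_\infty\int\varphi$. By continuity this inequality extends to all parallel segments, so $\sigma:m\le k_\infty$ a.e. The matrices $m$ obtained in this way are dense in the unit circle. Hence $|\sigma_D|\le k_\infty$ a.e.

\medskip\noindent{\it Step 2. Passage to the limit.}
Let $\sigma$ be a weak limit of a subsequence of $\sigma_\e$ in $L^2((0,T){\times}\Om)$. As $|z_\e|$ is nondecreasing in time and $R$ is Lipschitz on $[-\zeta_\infty,\zeta_\infty]$,
$$
\int_0^T\big\|(|(\sigma_\e)_D|-k(z_0))^+\big\|_2^2\,dt\le C\int_0^T\big\|N((\sigma_\e)_D,Z(z_\e))\big\|_2^2\,dt=C\e\,\D_\e(T)\to0\,.
$$
Hence $|\sigma_D|\le k(z_0)$, and $\sigma(t)\in\mathcal K$ for a.e.\ $t$ by Step~1.

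The rate $\dot p_\e$ is a nonnegative multiple of $(\sigma_\e)_D$, and it vanishes where $|(\sigma_\e)_D|\le k_\infty$. Therefore $\dot p_\e:(\sigma_\e-\bar\sigma)\ge0$. Testing $\C^{-1}\dot\sigma_\e=E\dot u_\e-\dot p_\e$ with $\sigma_\e-\bar\sigma$ we obtain
$$
\tfrac12\big\langle\C^{-1}(\sigma_\e-\bar\sigma)(t),(\sigma_\e-\bar\sigma)(t)\big\rangle\le\int_0^t\langle E\dot w-\C^{-1}\dot{\bar\sigma},\sigma_\e-\bar\sigma\rangle\,dt'\,.
$$
Along the subsequence the right-hand side converges uniformly in $t$, and its limit is nonpositive by \eqref{PR}. Since the subsequence was arbitrary, the whole family converges.
\end{proof}

\end{document}
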